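# Approximating spectral triples by matrices without twists: fuzzy tori, sharp rates, and the K-homological obstruction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Latrémolière recently proved that fuzzy tori with *twisted* spectral triples converge to an *amplification* of the flat Dirac triple of a quantum torus. We remove the twist in every dimension and the amplification in even dimensions. We give a rate of convergence, which is optimal for clock-and-shift matrices. In odd dimensions one doubling of the spinors suffices, and no finite-dimensional untwisted model can avoid it. More generally, we determine exactly which metric spectral triples over nuclear UCT algebras are limits of finite-dimensional ones. In particular, the Dirac triple of a closed connected spin manifold is such a limit if and only if the dimension is even.

## 1. Introduction

### Setting

Let $d\ge1$, $k\in(\mathbb N\cup\{\infty\})^d$ and $G_k=\prod_j\mathbb Z/k_j$, where $\mathbb Z/\infty=\mathbb Z$. Let $\vartheta$ be a real $d\times d$ matrix such that $\sigma(m,n)=e^{im\cdot\vartheta n}$ is well defined on $G_k$. The unitaries $W^me_p=\sigma(m,p)e_{m+p}$ on $\ell^2(G_k)$ generate a C\*-algebra $A_{k,\vartheta}$. For finite $k$ it is a *fuzzy torus*. For $k=(\infty,\dots,\infty)$ it is the *quantum torus* $A_\vartheta$.

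This covers all 2-cocycles. Each is cohomologous to such a $\sigma$, and coboundaries are implemented by diagonal unitaries, which commute with the Dirac operators below. For a pointwise convergent family of cocycles, the matrices $\vartheta$ can be chosen to converge.

A *Clifford module* is a nonzero finite-dimensional Hilbert space $S$ with anticommuting self-adjoint unitaries $\gamma_1,\dots,\gamma_d$. Let $P_je_p=p_je_p$. The *flat triple* is
$$\mathbb T_{\theta,S}=\Big(A_\theta,\ \ell^2(\mathbb Z^d)\otimes S,\ D=\sum_jP_j\otimes\gamma_j\Big).$$
Call $S$ *balanced* if some self-adjoint unitary $\Gamma$ anticommutes with every $\gamma_j$. For even $d$ every module is balanced, including the irreducible one. For odd $d$ there are two irreducible modules $S_\pm$, and $S$ is balanced exactly when they occur with equal multiplicity.

We write $\Lambda$ for the spectral propinquity [L3, L5], recalled in §2. A triple is *finite* if its Hilbert space is finite-dimensional.

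### Previous results

Matrix approximations of quantum tori as quantum metric spaces were obtained in [L1, JRZ]. In [L4], spectral triples on fuzzy tori converge for $\Lambda$, but the limit is not the flat triple. Spectral truncations [Tr] approximate the flat metric by operator systems rather than algebras.

The best previous result on the flat triple is the main theorem of [L6]. It proves convergence of linearly twisted triples on fuzzy tori, in an extension of $\Lambda$ with relaxed Leibniz constants. The limit is $\mathbb T_{\theta,S}$ with $S$ the $2^d$-dimensional Fock module, and no rate is given.

Beyond tori, [L2] approximates nuclear quasidiagonal quantum metric spaces by finite-dimensional ones, without Dirac operators. The matrix Dirac operators of [R3] for the sphere are modelled on an operator different from the spinor Dirac operator.

### New results

Put $h_j=2\pi/k_j$. On $H_k=\ell^2(G_k)\otimes S$ define
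$$D_k=\sum_{j=1}^d\Big(\frac{\sin h_jP_j}{h_j}\otimes\gamma_j+\frac{1-\cos h_jP_j}{h_j}\otimes\beta_j\Big),$$
where the $j$-th term means $P_j\otimes\gamma_j$ if $k_j=\infty$. We allow two choices.

- **(W)** $S$ is balanced and $\beta_j=\Gamma/\sqrt d$. This is Wilson's nearest-neighbour operator [W], with Wilson parameter $d^{-1/2}$.
- **(F)** $\gamma_1,\dots,\gamma_d,\beta_1,\dots,\beta_d$ are anticommuting self-adjoint unitaries. On the Fock module this is the operator $D_k^0$ of [L6].

**Theorem A.** There are constants $C_d,c_d>0$ with the following properties.

1. Let $\kappa=\min_jk_j\ge3$. In both cases $(A_{k,\vartheta},H_k,D_k)$ is an ordinary metric spectral triple, and for every $\theta$,
$$\Lambda\big((A_{k,\vartheta},H_k,D_k),\mathbb T_{\theta,S}\big)\le C_d\big(\kappa^{-1/2}+\|\vartheta-\theta\|^{1/2}\big).$$
2. Every metric spectral triple over a unital subalgebra of $M_n(\mathbb C)$ is at distance at least $c_dn^{-1/d}$ from $\mathbb T_{0,S}$.

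Case (F) shows that the operator of [L6] converges with its ordinary commutator, contrary to the expectation expressed there. Case (W) reduces the spinor dimension from $2^d$ to $2^{\lceil d/2\rceil}$.

For even $d$, the fuzzy torus generated by $d/2$ clock-and-shift pairs of order $N$ is $M_{N^{d/2}}(\mathbb C)$. By Theorem A its distance to $\mathbb T_{0,S}$ has exact order $N^{-1/2}$, and no triple on this algebra achieves a better order. We do not claim that the rate is optimal for all parameters.

Now let $(A,H,D)$ be any metric spectral triple. Fix $\lambda_0\notin\operatorname{Sp}D$ such that $\Pi=1_{(\lambda_0,\infty)}(D)\ne0$. The Toeplitz algebra
$$\mathcal T=\{(x,a)\in B(\Pi H)\oplus A:\ x-\Pi a\Pi\text{ is compact}\}$$
is an extension of $A$ by the compact operators. It represents the odd K-homology class $[D]\in K^1(A)$.

Call the triple *K-pure* if the map $\mathbb Z=K_0(\mathcal K)\to K_0(\mathcal T)$ is injective and its image is a pure subgroup. Injectivity means that $\operatorname{Ind}(\Pi u\Pi)=0$ for all unitary matrices $u$ over $A$. Purity is automatic if $K_0(A)$ is torsion-free. If $A$ satisfies the universal coefficient theorem (UCT), K-purity says exactly that $[D]\in\operatorname{Pext}(K_0(A),\mathbb Z)\subseteq K^1(A)$.

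**Theorem B.** Every $\Lambda$-limit of finite metric spectral triples is K-pure. If $A$ is nuclear and satisfies the UCT, the following are equivalent for a metric spectral triple $(A,H,D)$:

1. it is a limit of finite metric spectral triples;
2. it is a limit of finite metric spectral triples over full matrix algebras;
3. $A$ is quasidiagonal and the triple is K-pure.

**Corollary C.**

1. $\mathbb T_{\theta,S}$ is a limit of metric spectral triples over finite-dimensional C\*-algebras if and only if $S$ is balanced.
2. The Dirac triple of a closed connected Riemannian spin manifold of positive dimension is such a limit if and only if the dimension is even. In that case full matrix algebras suffice.

Thus Theorem A reaches every flat triple that can be reached without twists. The obstruction is in the spirit of the Nielsen–Ninomiya theorem [NN], but assumes neither a lattice nor translation invariance. Note that $\Lambda$ does not record gradings or real structures, and our approximants are not required to carry them.

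The use of the Wilson term to remove spurious low modes is standard; see [Na] for resolvent convergence. The maps in §3 are Berezin-type transforms in the spirit of [R2]. The exponent $1/2$ in $\theta$ echoes [HR].

## 2. A criterion for closeness

### The spectral propinquity

For a spectral triple, put $L(a)=\|[D,a]\|$ for self-adjoint $a$, and $|\xi|=\|\xi\|+\|D\xi\|$. The triple is *metric* if $\sup\{|\varphi(a)-\psi(a)|:L(a)\le1\}$ metrizes the weak\* topology on states. Equivalently, $\{a=a^*:L(a)\le1,\ \mu(a)=0\}$ is compact for a state $\mu$. In that case $A$ is separable and acts faithfully.

A *tunnel* between metric triples $(A_i,H_i,D_i)$, $i=1,2$, consists of the following data.

- Two unital C\*-algebras $\mathfrak D,\mathfrak E$, with densely defined lower semicontinuous seminorms $\mathsf T,\mathsf Q$ on their self-adjoint parts. These metrize the state spaces as above and satisfy the Leibniz inequality for Jordan and Lie products.
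- A $\mathfrak D$–$\mathfrak E$ C\*-correspondence with a densely defined norm $\mathsf N$. This norm dominates the module norm, has compact unit ball, and satisfies
$$\mathsf N(x\zeta)\le(\|x\|+\mathsf T(x))\mathsf N(\zeta),\qquad \mathsf Q(\operatorname{Re}\langle\zeta,\eta\rangle),\ \mathsf Q(\operatorname{Im}\langle\zeta,\eta\rangle)\le2\mathsf N(\zeta)\mathsf N(\eta).$$
- Surjective morphisms of correspondences onto $(H_i,A_i,\mathbb C)$, written $x\mapsto x_i$ and $\zeta\mapsto\zeta_i$. The quotients of $\mathsf T$ and $\mathsf N$ are $L_i$ and $|\cdot|_i$. By compactness, the infima defining these quotients are attained.

Call it an *$\varepsilon$-tunnel* if the following two conditions hold.

- *Extent.* For each $i$, every state of $\mathfrak D$ is within $\varepsilon$ of a state coming from $A_i$, and every state of $\mathfrak E$ is within $\varepsilon$ of the $i$-th character $\mathfrak E\to\mathbb C$.
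- *Separation.* For each $\xi$ with $|\xi|_1\le1$ there is $\eta$ with $|\eta|_2\le1$, and conversely, such that
$$|\langle e^{itD_1}\xi,\zeta_1\rangle-\langle e^{itD_2}\eta,\zeta_2\rangle|\le\varepsilon\mathsf N(\zeta)\qquad\text{for all }\zeta\text{ and }0\le t\le1/\varepsilon.$$

Then $\Lambda$ is the infimum of such $\varepsilon$, truncated at $\sqrt2/2$. It is a metric up to unitary equivalence [L3, L5]. Our arguments are insensitive to the sign convention for $t$.

### The criterion

**Lemma 1.** Let $0<\varepsilon\le1$. Let $V_1$ be an isometry from a faithful representation space of $A_1$ into a representation space of $A_2$. Let $V_2$ be such an isometry with the roles reversed, and let $J:H_1\to H_2$ be a contraction. Put
$$N(a,b)=\max\{\|bV_1-V_1a\|,\ \|aV_2-V_2b\|,\ \|bJ-Ja\|\}.$$
Assume:

(a) For each self-adjoint $a\in A_1$ with $L_1(a)\le1$ there is a self-adjoint $b\in A_2$ with $L_2(b)\le1$ and $N(a,b)\le\varepsilon$, and conversely.

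(b) $J$ restricts to a unitary between finite-dimensional subspaces reducing $D_1$ and $D_2$. Identify these subspaces and write $E$ for both projections. Then $\|(1-E)\xi\|\le\varepsilon|\xi|_i$ on $\operatorname{dom}D_i$, and on the common subspace
$$\|(D_1-D_2)\xi\|\le\varepsilon\min_i|\xi|_i,\qquad|\langle(D_1-D_2)\xi,\eta\rangle|\le\varepsilon^2|\xi|_1|\eta|_2 .$$

Then the two triples are at distance at most $11\varepsilon$.

*Proof.* On $\mathfrak D=A_1\oplus A_2$ put $\mathsf T(a,b)=\max\{L_1(a),L_2(b),N(a,b)/\varepsilon\}$. Each term is the norm of a derivation, so $\mathsf T$ is Leibniz. It is lower semicontinuous, and by (a) its quotients are $L_1$ and $L_2$.

Extend a state $\varphi$ of $A_1$ to all bounded operators on the domain of $V_1$, and put $\psi(b)=\varphi(V_1^*bV_1)$. Then
$$|\varphi(a)-\psi(b)|\le\varepsilon\mathsf T(a,b).$$
In particular $\{\mathsf T\le1,\ \varphi(a)=0\}$ is compact, so $\mathsf T$ metrizes the state space. The same argument applies to $V_2$. Every state of $\mathfrak D$ is a convex combination of states of $A_1$ and $A_2$, so the extent condition for $\mathfrak D$ holds with $\varepsilon$.

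Take $\mathfrak E=\mathbb C^2$ with $\mathsf Q(z,w)=|z-w|/(5\varepsilon)$, which has extent $5\varepsilon$. On $H_1\oplus H_2$ put
$$\mathsf N(\xi)=\max\{|\xi_1|_1,\ |\xi_2|_2,\ \|J\xi_1-\xi_2\|/(2\varepsilon)\}.$$
Its unit ball is compact. By (b), a vector $\xi$ in either graph-norm unit ball can be paired with $E\xi/(1+\varepsilon)$ in the other space to give $\mathsf N\le1$. Hence the quotient norms are correct.

The inequality for $\mathsf N(x\zeta)$ follows from $|a\xi|_i\le(\|a\|+L_i(a))|\xi|_i$ and
$$\|Ja\xi_1-b\xi_2\|\le N(a,b)\|\xi_1\|+\|b\|\,\|J\xi_1-\xi_2\|.$$

Let $\mathsf N(\xi),\mathsf N(\eta)\le1$. Then $\|E\xi_1-E\xi_2\|\le4\varepsilon$, and likewise for $\eta$. Duhamel's formula and (b) give
$$|\langle(e^{itD_1}-e^{itD_2})E\xi_1,E\eta_2\rangle|\le|t|\varepsilon^2 .$$
The components in the range of $1-E$ contribute at most $\varepsilon^2$ to each inner product below. Therefore
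$$|\langle e^{itD_1}\xi_1,\eta_1\rangle-\langle e^{itD_2}\xi_2,\eta_2\rangle|\le10\varepsilon+|t|\varepsilon^2 .$$
At $t=0$ this is the required inequality for $\mathsf Q$. For $|t|\le1/\varepsilon$ it gives the separation condition with $11\varepsilon$. ∎

## 3. Proof of Theorem A

In this section $C$ denotes constants depending only on $d$.

The dual group $\widehat G_k\subseteq(\mathbb R/2\pi\mathbb Z)^d$ acts on $B(\ell^2G_k)$ by $\alpha_z=\operatorname{Ad}e^{iz\cdot P}$. Let $|z|$ be the distance from $z$ to $0$, and put
$$\ell(a)=\sup_{z\neq0}\|\alpha_z(a)-a\|/|z|.$$
The unitaries $\rho^ne_p=\sigma(p,n)e_{p+n}$ commute with $A_{k,\vartheta}$. Write $u_j=e^{ih_jP_j}$, $h=2\pi/\kappa$ and $\gamma(p)=\sum p_j\gamma_j$. Let $L_k$ and $L$ be the seminorms of $D_k$ and $D$.

The operator $D_k$ is multiplication by a matrix $D_k(p)$. For $|p_j|\le k_j/2$, the Clifford relations and Taylor's formula give
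$$D_k(p)^2\ge\frac1d\sum_j\frac{4\sin^2(h_jp_j/2)}{h_j^2}\ge\frac{4|p|^2}{\pi^2d},\qquad\|D_k(p)-\gamma(p)\|\le Ch|p|^2. \tag{1}$$
So $D_k$ has compact resolvent. Its commutator with each $W^m$ is bounded.

**Lemma 2.** If $\kappa\ge3$, then $\ell\le CL_k$ and the triple is metric. This includes the flat triple.

*Proof.* Multiply $[D_k,a]$ by $\gamma_j$ and take the normalized partial trace over $S$. This gives $\|[h_j^{-1}\sin h_jP_j,a]\|\le L_k(a)$.

If $k_j=\infty$, this bounds $\delta_ja=[P_j,a]$. Comparing matrix entries gives the weak integral identity
$$\alpha_{te_j}(a)-a=i\int_0^t\alpha_{se_j}(\delta_ja)\,ds, \tag{2}$$
so $\|\alpha_{te_j}(a)-a\|\le|t|L_k(a)$.

If $k_j<\infty$, the operator
$$[u_j-u_j^*,a]=(\alpha_{h_je_j}(a)-a)u_j-(\alpha_{-h_je_j}(a)-a)u_j^*$$
has norm at most $2h_jL_k(a)$. Conjugation by $\rho^{e_j}$ multiplies its two terms by $e^{\mp ih_j}$. These scalars are distinct because $k_j\ge3$. Averaging the conjugates against a character isolates the first term, so $\|\alpha_{h_je_j}(a)-a\|\le2h_jL_k(a)$.

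Telescoping gives $\ell\le CL_k$. The action on $A_{k,\vartheta}$ is ergodic, so the unit ball of $\ell$ is totally bounded modulo scalars [R1]. The same is then true for $L_k$. ∎

Put $\varepsilon=(h+\|\vartheta-\theta\|)^{1/2}$. We may assume $0<\varepsilon\le1$. With $R=1/\varepsilon$,
$$hR\le\varepsilon,\qquad\|\vartheta-\theta\|R^2\le1,\qquad\kappa>6R. \tag{3}$$
We identify $[-3R,3R]^d\cap\mathbb Z^d$ with its image in $G_k$. Call $f$ *regular* if $f(p)=F(p/R)$, where $F$ is supported in $[-2,2]^d$ and $\|F\|_{C^{d+2}}\le C$.

**Lemma 3.** Let $f$ be regular, and let $a$ lie in $A_{k,\vartheta}$ or $A_\theta$. Then $\|[f(P),a]\|\le C\varepsilon\ell(a)$. If $f(0)=1$, the multiplier $M_f:W^m\mapsto f(m)W^m$ satisfies $\|M_fa-a\|\le C\varepsilon\ell(a)$.

*Proof.* Let $\hat f(z)=\sum_pf(p)e^{-iz\cdot p}$. Summation by parts gives $|\hat f(z)|\le CR^d(1+R|z|)^{-d-2}$. In either dual group, a ball of radius $t\ge1/R$ has Haar probability at most $Ct^d$. Summing over dyadic annuli gives $\int|z||\hat f(z)|\,dz\le C/R$. Now use $f(P)=\int\hat f(z)e^{iz\cdot P}dz$ and $M_f=\int\hat f(z)\alpha_z\,dz$. ∎

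### Comparison maps

Fix smooth functions $v_0,\chi:\mathbb R^d\to[0,1]$. Let $v_0$ be supported in $[-1,1]^d$ and positive in its interior. Let $\chi$ equal $1$ on $[-1,1]^d$ and be supported in $[-2,2]^d$. Put $v(p)=c_Rv_0(p/R)$ with $\sum_pv(p)^2=1$, so that $c_R\le CR^{-d/2}$.

Let $A,\tilde A$ be the algebras $A_{k,\vartheta},A_\theta$ *in either order*, with groups $G,\tilde G$ and cocycles $\sigma,\tilde\sigma$. Define an isometry $V:\ell^2\tilde G\to\ell^2G\otimes\ell^2\tilde G$ and a unital completely positive (u.c.p.) map $\Phi:B(\ell^2G)\to\tilde A$ by
$$V\eta=\sum_pv(p)\,e_p\otimes\tilde W^{p*}\eta,\qquad\Phi(T)=V^*(T\otimes1)V=\sum_{p,q}v(q)v(p)\,T_{qp}\,\tilde W^q\tilde W^{p*}.$$
Let $\tilde V,\tilde\Phi$ be the corresponding objects for the opposite order. Define $J:\ell^2G\to\ell^2\tilde G$ by $Je_p=\chi(p/R)e_p$. Reversing the order replaces $J$ by $J^*$.

**Lemma 4.** For self-adjoint $a\in A$, each of
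$$\|\tilde\Phi\Phi(a)-a\|,\qquad\|(a\otimes1)V-V\Phi(a)\|,\qquad\|\Phi(a)J-Ja\|$$
is at most $C\varepsilon\ell(a)$.

*Proof.* Put $\lambda=\sigma\overline{\tilde\sigma}$. By (3), for $|n|\le CR$ the functions $x\mapsto\lambda(Rx,n)$ and $x\mapsto\lambda(n,Rx)$ have $C^{d+2}$ norm at most $C$.

*First estimate.* We have $\Phi(W^m)=\phi(m)\tilde W^m$, where
$$\phi(m)=\sum_pv(p+m)v(p)\lambda(m,p).$$
The multiplier for $\tilde\Phi$ is $\bar\phi$, so $\tilde\Phi\Phi=M_{|\phi|^2}$. The function $|\phi|^2$ is regular and $\phi(0)=1$, so Lemma 3 applies.

*Second estimate.* The norm equals $\|(1-VV^*)(a\otimes1)V\|$, which is at most $\|[VV^*,a\otimes1]\|$. Since $\tilde W^{(q+n)*}\tilde W^q=\tilde\sigma(q,n)\tilde W^{n*}$,
$$VV^*=\sum_n\rho^nf_n(P)\otimes\tilde W^{n*},\qquad f_n(q)=v(q+n)v(q)\overline{\lambda(q,n)}.$$
There are at most $CR^d$ terms, each $R^df_n$ is regular, and $\rho^n$ commutes with $a$. Apply Lemma 3 to each term.

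*Third estimate.* Define
$$Z\eta=\sum_{n\in[-3R,3R]^d}\rho^ny_n(P)\eta\otimes\tilde W^{n*}e_0,\qquad y_n(p)=\chi(p/R)v(p+n)\overline{\lambda(p,n)}.$$
The vectors $\tilde W^{n*}e_0$ are orthonormal, so $\|Z\|\le1$. The cocycles cancel in $V^*Z$, leaving
$$V^*Ze_p=\chi(p/R)\sum_nv(p+n)^2e_p=Je_p.$$
Each $R^{d/2}y_n$ is regular, so
$$\|(a\otimes1)Z-Za\|^2\le\sum_n\|[a,y_n(P)]\|^2\le C\varepsilon^2\ell(a)^2 .$$
Finally,
$$\Phi(a)J-Ja=\big(\Phi(a)V^*-V^*(a\otimes1)\big)Z+V^*\big((a\otimes1)Z-Za\big),$$
and the second estimate bounds the first summand. ∎

The next lemma is the reason that no twist is needed. The shift operators appearing in $[D_k,b]$ can be removed, up to a small error, by a rotation of the spinors that depends on $p$.

**Lemma 5.** In either order, $\Phi$ increases the commutator seminorm by a factor of at most $1+C\varepsilon$.

*Proof.* *From $A_{k,\vartheta}$ to $A_\theta$.* Put $e(p)=\chi(p/R)(\gamma(p)-D_k(p))$. Then $D_k(p)+e(p)=\gamma(p)$ on the support of $v$. The formula for $\Phi$ gives
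$$[D,\Phi(b)]=(\Phi\otimes\mathrm{id})\big([D_k+e(P),b]\big).$$
By Taylor's formula and $hR\le1$, the coefficients of $\gamma_j$ and $\beta_j$ in $e$ are $hR^2$ times regular functions. Lemmas 2 and 3 give $L(\Phi(b))\le(1+ChR)L_k(b)$.

*From $A_\theta$ to $A_{k,\vartheta}$, case (F).* Let $L(a)\le1$, $b=\Phi(a)$ and $x_j=\Phi(\delta_ja)$. Complete positivity gives $\|\sum x_j\otimes\gamma_j\|\le1$.

For all $z\in\mathbb R^d$ we have $\|(e^{iz\cdot P}\otimes1)V-V\|\le CR|z|$. Hence
$$\|\Phi(\alpha_zT)-\Phi(T)\|\le CR|z|\,\|T\|.$$
Moreover $\Phi\alpha_z=\alpha_z\Phi$ for $z\in\widehat G_k$. Together with (2) and (3), these facts give
$$\|[u_l,x_j]\|\le C\varepsilon,\qquad h_j^{-1}[u_j^{\pm1},b]=\pm ix_ju_j^{\pm1}+O(\varepsilon)\quad(k_j<\infty).$$
If $k_j=\infty$, then $u_j=1$ and $[P_j,b]=x_j$. Therefore
$$[D_k,b]=\sum_j(x_j\otimes1)\big(\cos h_jP_j\otimes\gamma_j+\sin h_jP_j\otimes\beta_j\big)+O(\varepsilon).$$

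The operators $n_l=(1+i\gamma_l\beta_l)/2$ are commuting projections. For $j\neq l$, $n_l$ commutes with $\gamma_j$ and $\beta_j$, while
$$e^{itn_j}\gamma_je^{-itn_j}=\cos t\,\gamma_j+\sin t\,\beta_j.$$
Define the unitary $U=\prod_l\big(1\otimes(1-n_l)+u_l\otimes n_l\big)$. Then $\|[U,x_j\otimes1]\|\le C\varepsilon$, and
$$[D_k,b]=\sum_j(x_j\otimes1)\,U(1\otimes\gamma_j)U^*+O(\varepsilon)=U\Big(\sum_jx_j\otimes\gamma_j\Big)U^*+O(\varepsilon).$$
Thus $L_k(b)\le1+C\varepsilon$.

*Case (W).* Choose a Clifford module $S'$ with generators $\tau_j$ and a unit vector fixed by the self-adjoint unitary $d^{-1/2}\sum\tau_j$. By the anticommutation relations, its vector state $\psi$ satisfies $\psi(\tau_j)=d^{-1/2}$.

On $S\otimes S'$, the operators $\gamma_j\otimes1$ and $\Gamma\otimes\tau_j$ satisfy (F). Passing from $S$ to $S\otimes S'$ does not change $L$. The contraction $\mathrm{id}\otimes\psi$ maps the resulting commutator of type (F) to the commutator of type (W). So the same bound holds. ∎

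### Proof of Theorem A(1)

We apply Lemma 1 to $V$, $\tilde V$ and $J\otimes1_S$. Let $a$ be self-adjoint in either algebra, with seminorm at most $1$. Subtracting its trace, we may assume $\|a\|\le C$, by Lemma 2.

By Lemma 5, $b=\Phi(a)$ has seminorm at most $1+C\varepsilon$. Lemmas 2 and 4 bound two of the three terms of $N$ by $C\varepsilon$. The remaining term satisfies
$$\|(b\otimes1)\tilde V-\tilde Va\|\le\|(b\otimes1)\tilde V-\tilde V\tilde\Phi(b)\|+\|\tilde\Phi\Phi(a)-a\|\le C\varepsilon .$$
Replacing $b$ by $b/(1+C\varepsilon)$ proves hypothesis (a), with $C\varepsilon$ in place of $\varepsilon$.

For (b), let $E$ project onto the modes $p\in[-R,R]^d$. All three inequalities follow from (1), $hR\le\varepsilon$ and $h\le\varepsilon^2$. Hence $\Lambda\le C\varepsilon$. This bound is trivial when $C\varepsilon>1$. ∎

### Proof of Theorem A(2)

Suppose there is an $\varepsilon$-tunnel from $\mathbb T_{0,S}$ to a triple over $B\subseteq M_n(\mathbb C)$. On real functions in $A_0=C(\mathbb T^d)$, the seminorm $L$ is the Lipschitz constant.

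Choose $6\varepsilon$-separated points $z_1,\dots,z_m\in\mathbb T^d$ with $m\ge c\varepsilon^{-d}$. Choose states $\varphi_i$ of $B$ within $\varepsilon$ of the evaluations at $z_i$. Extend them to $M_n(\mathbb C)$, with density matrices $\varrho_i$.

For signs $s_i=\pm1$, the function $f=\sum s_i(3\varepsilon-\operatorname{dist}(\cdot,z_i))_+$ is $1$-Lipschitz. Lift it to $x\in\mathfrak D$ with $\mathsf T(x)\le1$, and let $b$ be the image of $x$ in $B$. The extent condition gives $\|b\|\le4\varepsilon$ and $s_i\varphi_i(b)\ge2\varepsilon$. Therefore
$$\frac m2\le\Big\|\sum s_i\varrho_i\Big\|_1\le\sqrt n\,\Big\|\sum s_i\varrho_i\Big\|_2 .$$
Square and average over the signs to get $m^2/4\le nm$. Thus $c\varepsilon^{-d}\le4n$. ∎

## 4. The obstruction

For $M>0$, let $g_M$ be the odd function with $g_M'(x)=(1-|x|/M)_+$. Then $g_M(x)=\pm M/2$ for $\pm x\ge M$. In every spectral triple,
$$\|[g_M(D),a]\|\le L(a). \tag{4}$$
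This is a standard estimate. Indeed, $g_M'(x)=\int e^{itx}d\nu(t)$ for the Fejér probability measure $\nu$. Testing on eigenvectors shows that
$$[g_M(D),a]=\int\!\!\int_0^1e^{istD}[D,a]e^{i(1-s)tD}\,ds\,d\nu(t).$$

Suppose $(A,H,D)$ is joined to finite triples $(A_n,H_n,D_n)$ by $\varepsilon_n$-tunnels, with $\varepsilon_n\to0$. Denote images in the limit triple by a prime, and images in the $n$-th triple by a double prime. The extent condition and the inequality for $\mathsf Q$ give, for self-adjoint $x$,
$$\|x\|\le\min(\|x'\|,\|x''\|)+\varepsilon_n\mathsf T(x),\qquad|\langle\zeta',\eta'\rangle-\langle\zeta'',\eta''\rangle|\le4\varepsilon_n\mathsf N(\zeta)\mathsf N(\eta). \tag{5}$$
Fix a free ultrafilter $\omega$. The C\*-ultraproduct $\mathcal M=\prod_\omega B(H_n)$ acts faithfully on the Hilbert ultraproduct $H_\omega$. It contains all rank-one operators on $H_\omega$, hence all compact operators.

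**Step 1: embedding the triple.** For $\xi\in\operatorname{dom}D$, choose lifts $\zeta_n$ with $\mathsf N(\zeta_n)$ bounded, and put $V\xi=(\zeta_n'')$. By (5), this is independent of the lifts and extends to a linear isometry $V:H\to H_\omega$.

For $a\in\operatorname{dom}L$, choose lifts $x_n$ with $\mathsf T(x_n)$ bounded, and put $\iota(a)=(x_n'')$. By (5), $\iota$ is well defined, linear and isometric. By the Leibniz inequality it preserves Jordan and Lie products. It therefore extends to a unital embedding $\iota:A\to\mathcal M$.

The vectors $x_n\zeta_n$ are lifts of $a\xi$ with bounded $\mathsf N$, so $\iota(a)V=Va$. In particular $VH$ reduces $\iota(A)$.

Every sequence $(\eta_n)$ with bounded graph norms lies in $VH$. To see this, lift $\eta_n$ to $\zeta_n$ with $\mathsf N(\zeta_n)$ bounded. By compactness, $\zeta_n'$ converges along $\omega$ to some $\xi\in\operatorname{dom}D$. Apply (5) to the difference between $\zeta_n$ and a bounded lift of $\xi$. This gives $(\eta_n)=V\xi$.

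**Step 2: functional calculus.** We claim that
$$(f(D_n))=Vf(D)V^*\qquad\text{for all }f\in C_0(\mathbb R). \tag{6}$$
This is a form of the continuity of the functional calculus studied in [L5].

Let $|\xi|\le1$, and let $\eta_n$ be supplied by the separation condition. Taking $t=0$ gives $V^*(\eta_n)=\xi$, so $(\eta_n)=V\xi$ by Step 1.

Put $r(x)=(1-ix)^{-1}=\int_0^\infty e^{-t}e^{itx}dt$. Integrating the separation inequality gives $V^*(r(D_n))V=r(D)$. By Step 1, both $(r(D_n))$ and its adjoint have range in $VH$. This proves (6) for $r$. The Stone–Weierstrass theorem gives the general case.

**Step 3: the Toeplitz algebra.** By (6), a fixed interval around $\lambda_0$ misses $\operatorname{Sp}D_n$ for $\omega$-almost all $n$. On these spectra, the indicator of $(\lambda_0,\infty)$ agrees with one fixed continuous function.

Put $\Pi_\omega=(1_{(\lambda_0,\infty)}(D_n))$. Then (6) gives $\Pi_\omega V=V\Pi$. It also shows that, on $(VH)^\perp$, the operator $2\Pi_\omega-1$ agrees with $(\frac2Mg_M(D_n))$ for every $M$. Apply (4) and let $M\to\infty$. We conclude that $\Pi_\omega$ commutes with $\iota(A)$ on $(VH)^\perp$.

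Consequently
$$\mathcal T\to\mathcal M,\qquad(x,a)\mapsto\Pi_\omega\iota(a)\Pi_\omega+V(x-\Pi a\Pi)V^*$$
is a \*-homomorphism. Indeed, it equals $VxV^*$ on $VH$ and $\Pi_\omega\iota(a)$ on $(VH)^\perp$. It sends a rank-one projection $e$ to the class of a sequence of rank-one projections.

Rank defines a homomorphism from $K_0(\mathcal M)$ to the ultrapower $\mathbb Z^\omega$. We obtain a homomorphism $K_0(\mathcal T)\to\mathbb Z^\omega$ sending $[e]$ to $1$. Hence $[e]$ has infinite order. If $j[e]\in mK_0(\mathcal T)$, then $m$ divides $j$ in $\mathbb Z^\omega$, hence in $\mathbb Z$. So the triple is K-pure.

If $A$ is nuclear, the Choi–Effros theorem lifts $\iota$ to u.c.p. maps $A\to B(H_n)$. These are asymptotically multiplicative and isometric along $\omega$, so $A$ is quasidiagonal. This proves the first assertion of Theorem B and (1)⇒(3). ∎

## 5. Construction of matrix approximations

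The implication (2)⇒(1) is trivial. We prove (3)⇒(2), using two published results.

- **Quasidiagonal extensions** (Schochet [Sch], building on work of L. G. Brown and Salinas). Let $A$ be separable, nuclear and quasidiagonal, and satisfy the UCT. An absorbing extension of $A$ by $\mathcal K$ is quasidiagonal if and only if its class lies in $\operatorname{Pext}(K_0(A),\mathbb Z)$. Here quasidiagonal means that $\mathcal K$ has a quasicentral approximate unit of projections.
- **Glimm–Voiculescu lemma** [BO, §1.7]. Let $\pi_0$ be a faithful unital representation of a separable algebra $A$ on a separable space $H_0$, whose image contains no nonzero compact operator. Then every u.c.p. map $A\to M_r(\mathbb C)$ is a point-norm limit of maps $Y^*\pi_0(\cdot)Y$, with $Y:\mathbb C^r\to H_0$ an isometry.

The plan is to flatten $D$ using (4), compress to a finite-dimensional space, and then add blocks of high energy. These blocks force the Lipschitz ball of the matrix algebra to stay close to that of $A$.

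**Step 1: compressions.** Fix a state $\mu$, and let $\mathcal B=\{a=a^*:L(a)\le1,\ \mu(a)=0\}$, a compact set. Constants $C$ may now depend on $\mathcal B$.

A finite-rank change of $\Pi$ does not affect $[D]$, so take $\Pi=1_{[0,\infty)}(D)$. With $\pi_0$ as above, put
$$\hat H=H\oplus H_0\oplus H_0,\qquad\pi=\mathrm{id}\oplus\pi_0\oplus\pi_0,\qquad\hat\Pi=\Pi\oplus1\oplus0 .$$
The compressions of $\pi$ by $\hat\Pi$ and $1-\hat\Pi$ define unital essential extensions with classes $\pm[D]$. By Voiculescu's theorem they become absorbing after adding an infinite-dimensional zero summand. They are then quasidiagonal, by K-purity. The zero summand can be removed again, because the approximating projections asymptotically commute with the image of $1$.

The off-diagonal corners of $\pi(a)$ are compact. So there are finite-rank projections on $\hat H$ that commute with $\hat\Pi$, tend strongly to $1$, and asymptotically commute with $\pi(A)$. After small unitary perturbations within the two summands, they can be made to contain any prescribed finite-dimensional subspace.

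We can therefore choose finite-rank projections $Q_n\uparrow1$, commuting with $\hat\Pi$, as follows. Write
$$K_n=Q_n\hat H,\qquad A_n=B(K_n),\qquad\varphi_n(a)=Q_n\pi(a)Q_n.$$
We require $Q_n\ge1_{[-n,n]}(D)$, and that there be u.c.p. maps $\psi_n:A_n\to A$ with
$$\|[Q_n,\pi(a)]\|\le n^{-4},\qquad\|\psi_n\varphi_n(x)-x\|\le n^{-4}\qquad(a\in\mathcal B,\ x\in\{a,a^2\}). \tag{7}$$
To obtain $\psi_n$, use nuclearity to factor the identity approximately through u.c.p. maps $A\to M_r(\mathbb C)\xrightarrow{\beta}A$. Approximate the first map by $Y^*\pi_0(\cdot)Y$, choose $Q_n\ge YY^*$, and put $\psi_n(b)=\beta(Y^*bY)$. Note also that $\|\varphi_n(a)\|\to\|a\|$ for all $a\in A$.

The operator $g_n(D)\oplus\frac n2\oplus(-\frac n2)$ equals $\frac n2(2\hat\Pi-1)$ off the range of $1_{[-n,n]}(D)$. So it commutes with $Q_n$. Let $D_n^0$ be its restriction to $K_n$. By (4),
$$\|[D_n^0,\varphi_n(a)]\|\le L(a). \tag{8}$$

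**Step 2: the high-energy blocks.** Let $\Theta(b)=V^*(b\otimes1)V$ be a Stinespring form of a u.c.p. map on $A_n$. For self-adjoint $b$ and $y$, expanding the square gives
$$\|\Theta(b)-y\|^2\le\|(b\otimes1)V-Vy\|^2\le\|\Theta(b^2)-y^2\|+2\|y\|\,\|\Theta(b)-y\|. \tag{9}$$

For $1\le j\le n$, define a u.c.p. map $\Theta_{j,n}:A_n\to A_n$ by
$$\Theta_{j,n}(b)=\varphi_n\psi_j(Q_jbQ_j).$$
Let $V_{j,n}:K_n\to K_n\otimes\mathbb C^{m}$, with $m=m(j,n)$, be a Stinespring isometry for it.

Let $a\in\mathcal B$ and $b=\varphi_n(a)$. Then $\|b^2-\varphi_n(a^2)\|\le n^{-8}$ and $\Theta_{j,n}\varphi_n=\varphi_n\psi_j\varphi_j$. So (7) and (9), with $y=b$, give
$$\|(b\otimes1)V_{j,n}-V_{j,n}b\|\le C_0j^{-2}, \tag{10}$$
where $C_0>0$ is independent of $j$, $n$ and $a$.

On $(K_n\otimes\mathbb C^m)\oplus K_n$ define
$$X_{j,n}=n+\frac{j^2}{C_0}\begin{pmatrix}1&V_{j,n}\\V_{j,n}^*&1\end{pmatrix}\ \ge\ n .$$
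Let $D_n=D_n^0\oplus\bigoplus_{j\le n}X_{j,n}$, acting on the corresponding finite-dimensional $A_n$-module $H_n$. For self-adjoint $b$, its seminorm is
$$L_n(b)=\max\Big\{\|[D_n^0,b]\|,\ \max_{j\le n}\frac{j^2}{C_0}\|(b\otimes1)V_{j,n}-V_{j,n}b\|\Big\}.$$
By (8) and (10),
$$L_n(\varphi_n(a))\le L(a). \tag{11}$$

**Step 3: compactness.**

*Claim.* Let $b_n\in A_n$ be self-adjoint and uniformly bounded, for $n$ in an infinite set, with $\limsup L_n(b_n)\le l<\infty$. Then along a subsequence $\|b_n-\varphi_n(a)\|\to0$, for some self-adjoint $a\in A$ with $L(a)\le l$.

For fixed $j$, the elements $\psi_j(Q_jb_nQ_j)$ are bounded in a finite-dimensional space. Pass to a diagonal subsequence along which they converge to $a_j$, for every $j$. By (9),
$$\limsup_n\|b_n-\varphi_n(a_j)\|\le C_0\,l\,j^{-2}.$$
The maps $\varphi_n$ are asymptotically isometric, so $(a_j)$ is Cauchy. Its limit $a$ satisfies $\|b_n-\varphi_n(a)\|\to0$.

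Let $\xi,\eta$ be finite linear combinations of eigenvectors of $D$. They lie in $K_n$ for large $n$, and
$$|\langle D\xi,a\eta\rangle-\langle\xi,aD\eta\rangle|=\lim_n|\langle\xi,[D_n^0,b_n]\eta\rangle|\le l\,\|\xi\|\,\|\eta\|.$$
Such vectors form a core for the self-adjoint operator $D$. Hence $a$ preserves $\operatorname{dom}D$ and $L(a)\le l$. This proves the claim.

It follows that $\operatorname{dist}(b,\mathbb R1)\le CL_n(b)$ for all self-adjoint $b\in A_n$ and all large $n$. Otherwise, along a subsequence, we could find $b_n$ with $\|b_n\|=\operatorname{dist}(b_n,\mathbb R1)=1$ and $L_n(b_n)\to0$. The claim would make $b_n$ approach a scalar, a contradiction. So $(A_n,H_n,D_n)$ is metric for large $n$.

Applying the claim again, now with $l=1$, gives
$$\sup_{L_n(b)\le1}\ \inf_{L(a)\le1}\|b-\varphi_n(a)\|\longrightarrow0. \tag{12}$$

**Step 4: convergence.** Apply Lemma 1 with the following maps:

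- $V_1$ is a Stinespring isometry of $\psi_n:A_n\to A\subseteq B(H)$;
- $V_2$ is the inclusion $K_n\subseteq\hat H$;
- $J=Q_n|_H:H\to K_n\subseteq H_n$.

By (7) and (9), $N(a,\varphi_n(a))\le Cn^{-2}$ whenever $L(a)\le1$. Together with (11) and (12), this proves hypothesis (a) with an error tending to $0$.

For (b), take $E=1_{[-\sqrt n,\sqrt n]}(D)$. On its range $D_n=g_n(D)$, and for $|x|\le n$ we have
$$|g_n(x)-x|=x^2/(2n),\qquad|g_n(x)|\ge|x|/2.$$
Off its range, both $|D|$ and $|D_n|$ are at least $\sqrt n/2$. So (b) holds with $\varepsilon=2/\sqrt n$.

Hence $(A_n,H_n,D_n)\to(A,H,D)$, and Theorem B is proved. ∎

## 6. Proof of Corollary C

A finite-dimensional C\*-algebra is nuclear and quasidiagonal, satisfies the UCT, and has $K^1=0$. By Theorem B, every metric triple over it is a limit of finite triples, even if its Hilbert space is infinite-dimensional. So it suffices to consider limits of finite triples.

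**Manifolds.** The Dirac triple of a closed connected spin manifold $M$ is metric, since $L$ is the Lipschitz constant for the Riemannian distance. The algebra $C(M)$ is nuclear and quasidiagonal and satisfies the UCT.

If $\dim M$ is even, the chirality operator $\Gamma$ commutes with $C(M)$ and anticommutes with $F=D(1+D^2)^{-1/2}$. The path $\cos t\,F+\sin t\,\Gamma$, for $0\le t\le\pi/2$, is an operator homotopy to a degenerate odd Fredholm module. So $[D]=0$ in $K^1(C(M))$, and Theorem B applies. The same argument covers every even metric triple over a nuclear quasidiagonal UCT algebra.

If $d=\dim M$ is odd, pull back a generator of $K_1(C(S^d))$ by a map $M\to S^d$ of degree one. By the Toeplitz index theorem [BD], the resulting unitary $u$ has $\operatorname{Ind}(\Pi u\Pi)=\pm1$. So the triple is not K-pure.

**Quantum tori.** If $S$ is balanced, apply Theorem A with $k=(N,\dots,N)$ and matrices $\vartheta_N\in\frac{2\pi}NM_d(\mathbb Z)$ tending to $\theta$.

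Otherwise $d$ is odd and $S=S_+^{\oplus m_+}\oplus S_-^{\oplus m_-}$ with $m_+\ne m_-$. The Dirac operators for $S_\pm$ differ by a sign. By the manifold case, some unitary matrix $u_0$ over $A_0$ has index $\pm(m_+-m_-)\neq0$. We deform it to $A_\theta$.

Let $\mathfrak A$ be the universal C\*-algebra generated by a central copy of $C[0,1]$ and unitaries $w^m$ with $w^mw^n=e^{itm\cdot\theta n}w^{m+n}$, where $t$ is the coordinate on $[0,1]$. It is an iterated crossed product of $C[0,1]$ by $\mathbb Z$. By the Pimsner–Voiculescu sequence and the five lemma, each evaluation $\mathfrak A\to A_{t\theta}$ is an isomorphism in K-theory. After changing $u_0$ within its $K_1$-class, we may extend it to a unitary matrix $(u_t)$ over $\mathfrak A$.

All the algebras $A_{t\theta}$ act on the same Hilbert space, with the same projection $\Pi$. For every $(a_t)\in\mathfrak A$, the map $t\mapsto a_t$ is \*-strongly continuous, and $t\mapsto[\Pi,a_t]$ is norm continuous with compact values. Indeed, this holds for the generators, because $[\Pi,W^m]$ is $W^m$ times a compact Fourier multiplier independent of $t$. These properties pass to sums, products and norm limits.

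Let $T_t=\Pi u_t\Pi$, acting on the range of $\Pi$. Then $1-T_t^*T_t$ and $1-T_tT_t^*$ are compact and norm continuous in $t$. For $0<s<1$,
$$\operatorname{Ind}T_t=\operatorname{rank}1_{[0,s]}(T_t^*T_t)-\operatorname{rank}1_{[0,s]}(T_tT_t^*).$$
Choosing $s$ outside the two spectra at a given $t$ shows that the index is locally constant. Hence $\operatorname{Ind}T_1\ne0$, and $\mathbb T_{\theta,S}$ is not K-pure. By Theorem B it is not a limit of finite triples. ∎
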